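\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thmI}{Theorem}
\renewcommand{\thethmI}{\Alph{thmI}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
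\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{exa}[subsubsection]{Example}

\begin{document}

\title[Invariant subspaces and matrix equations]{On the scheme of invariant subspaces and the flatness of matrix equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scheme of subspaces invariant under a nilpotent operator with Jordan blocks of equal size. It is supported on an affine Schubert variety, but is far from reduced. We construct, in every characteristic, a filtration of its structure sheaf whose factors are structure sheaves of affine Schubert varieties.

It follows that the scheme of $n\times n$ matrices satisfying a monic equation $P(X)=0$ is flat over an arbitrary base ring. In particular, the representation schemes of finite cyclic groups are reduced and flat over $\ZZ$.

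We also find the Hilbert series and all associated primes of the ideal of entries of $X^r$. Finally, we show that the naive local models for a ramified Weil restriction of the general linear group become flat when the determinant condition is omitted.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of any characteristic, and let $t$ be a nilpotent operator with $m$ Jordan blocks, each of size $r$. The $t$-stable subspaces of codimension $n$ form a closed subscheme $\cg_K$ of a Grassmannian. These schemes are the finite-dimensional pieces from which the affine Grassmannian of $\GL_m$ is built. For $m=n$, an open subset of $\cg_K$ is the scheme of $n\times n$ matrices defined by the entries of $X^r$.

The scheme $\cg_K$ is usually not reduced, and earlier work has concentrated on removing its nilpotents. Kreiman, Lakshmibai, Magyar and Weyman \cite{klmw2} found linear forms in the Pl\"ucker co-ordinates, the shuffles, which vanish on the underlying affine Schubert variety. They conjectured that the shuffles cut out the affine Grassmannian of $\SL_m$. Muthiah, Weekes and Yacobi proved this in \cite{mwy1}. In \cite{mwy2} they proved the related conjecture of Pappas and Rapoport \cite{pr1}, that the entries of $X^r$ together with the coefficients of the characteristic polynomial generate a radical ideal; in characteristic zero this is due to Weyman \cite{w2}. These results describe the quotient of $\co_{\cg_K}$ by its nilradical.

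In this paper we describe the whole of $\co_{\cg_K}$. For $k=(k_1,\ldots,k_r)\in\NN^r$, let $\mu(k)$ be the partition whose columns have lengths $k_1,\ldots,k_r$, in some order. Let $X_\mu\subset\cg_K$ be the affine Schubert variety on which the quotient space generically has Jordan type $\mu$.

\begin{thmI}\label{A}
The sheaf $\co_{\cg_K}$ has a filtration by ideals with one factor $\co_{X_{\mu(k)}}$ for each $k\in\{0,\ldots,m\}^r$ of sum $n$. When $t$ is deformed to a semisimple operator with $r$ eigenvalues of multiplicity $m$, the scheme $\cg_K$ deforms flatly to
\[
\coprod_k\ \Gr(k_1,m)\times\cdots\times\Gr(k_r,m).
\]
\end{thmI}

The precise statement, over $\ZZ$, is Theorem \ref{main}. The components of the general fibre have many different dimensions. Each of them was known to degenerate to a Schubert variety \cite{pr1,pr2}. The new point is that their limits account for all of $\cg_K$, with its multiplicities and embedded components.

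Our first application is to polynomial equations in a matrix. For a commutative ring $B$, write $B[X]$ for the polynomial ring in the entries of an $n\times n$ matrix $X$, and $(P(X))$ for the ideal of entries of $P(X)$.

\begin{thmI}\label{B}
Let $B$ be any commutative ring and $P\in B[t]$ any monic polynomial. Then $B[X]/(P(X))$ is a free $B$-module.
\end{thmI}

For example, $\Hom(\ZZ/r,\GL_n)$ is flat over $\ZZ$ and reduced. So an integer polynomial which vanishes on all complex matrices with $X^r=1$ lies in the ideal of $\ZZ[X]$ generated by the entries of $X^r-1$. Likewise, the framed deformation ring of every modular representation of a finite cyclic group is torsion-free and reduced. Bleher and Chinburg \cite{bc} computed the universal deformation rings of the representations in cyclic blocks whose stable endomorphisms are scalars; Theorem \ref{B} needs no hypothesis on the representation. It is also sharp: among finite abelian groups, only the cyclic ones have flat representation schemes (Proposition \ref{sharp}). For $P=t^r$ we obtain the Hilbert series and the associated primes of $(X^r)$ (Theorem \ref{power}).

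The second application is to local models of Shimura varieties. For a ramified Weil restriction of $\GL_m$, Pappas and Rapoport \cite{pr1} showed that the naive local model of Rapoport and Zink is usually not flat. We show that the failure is caused entirely by the determinant condition.

\begin{thmI}\label{C}
For a totally ramified Weil restriction of $\GL_m$ and any parahoric level, the moduli problem defining the naive local model is flat once the determinant condition is omitted.
\end{thmI}

The filtration of Theorem \ref{A} is generated by certain polynomials $G_k$ in the coefficients of the characteristic polynomial. These functions act on the Pl\"ucker co-ordinates through the shuffle operators. Since Schubert varieties are defined by linear equations, every relation we need can be checked in degree one. This reduction is in the spirit of \cite[\S 5]{klmw2}, where the equations of nilpotent orbit closures are read off from the weights of level one. In degree one we construct a triangular basis over $\ZZ$ by elementary arguments. The results quoted from the literature are collected in Theorems \ref{known} and \ref{goertz}.

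The plan is as follows. In \S\ref{setup} we define the family $\cg$ and describe its two extreme fibres. We construct the polynomials $G_k$ in \S\ref{symm}, and the basis of linear forms in \S\ref{linear}. Theorem \ref{A} is proved in \S\ref{filt}. Matrix equations are treated in \S\ref{matrix}, and local models in \S\ref{local}.

\section{Invariant subspaces and affine Schubert varieties}\label{setup}

\subsection{The family $\cg$}

Fix $r,m\ge 1$ and $0\le n\le rm$. Let
\[
R=\ZZ[z_1,\ldots,z_r],\qquad P=\prod_{j=1}^r(t-z_j),\qquad V=\bigl(R[t]/(P)\bigr)^m,
\]
and let $F$ be the fraction field of $R$. Denote by $e_1,\ldots,e_m$ the standard generators of $V$. Then $V$ has the $R$-basis $\{t^se_a\mid 0\le s<r,\ 1\le a\le m\}$. We grade $R$ and $V$ by $\deg z_j=\deg t=1$, $\deg e_a=0$.

Let $\cg$ be the closed subscheme of the Grassmannian of rank $n$ quotients of $V$ on which the kernel is $t$-stable. Then $t$ acts on the universal quotient $\cq$. Put $L=\det\cq$ and
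\[
N=\textstyle\bigwedge^n_RV .
\]
The elements of $N$ are the linear forms in the Pl\"ucker co-ordinates, and they restrict to sections of $L$. The wedge products of the $t^se_a$ form the \emph{standard basis} of $N$.

Let $C_n=\{k\in\NN^r\mid k_1+\cdots+k_r=n\}$. We call $k\in C_n$ \emph{bounded} if $k_j\le m$ for all $j$.

\subsection{Shuffle operators}

Let $H_n=R[x_1,\ldots,x_n]^{S_n}$, graded by $\deg x_i=1$. It is a polynomial ring over $R$ in the elementary symmetric functions $\sigma_1,\ldots,\sigma_n$. For $f\in H_n$ and $k\in C_n$, we write
\[
f(k)=\ev_k(f)\in R
\]
for the value of $f$ at a point with $k_j$ co-ordinates equal to $z_j$, for each $j$.

Define operators $\sh_i$ on $N$ by $\bigwedge^n(1+ut)=\sum_i u^i\sh_i$, as in \cite{mwy1}. They commute, so $N$ becomes a graded $H_n$-module with $\sigma_i$ acting by $\sh_i$. We also regard the elements of $H_n$ as functions on $\cg$, by setting $\det(1+ut\,|\,\cq)=\sum_iu^i\sigma_i$. Since $V\to\cq$ commutes with $t$, we have
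\begin{equation}\label{action}
(f\varphi)|_{\cg}=f\cdot(\varphi|_{\cg})\qquad\text{for } f\in H_n,\ \varphi\in N.
\end{equation}

\subsection{Distinct eigenvalues}\label{distinct}

Let $R\to K$ be a homomorphism to a field in which the $z_j$ are distinct. Then $V\otimes K$ is a sum of $r$ eigenspaces of dimension $m$, and as schemes
\[
\cg\otimes K=\coprod_{k\in C_n}Y_k,\qquad Y_k=\Gr(k_1,m)\times\cdots\times\Gr(k_r,m).
\]
Here $Y_k$ is empty unless $k$ is bounded. A function $f\in H_n$ has the constant value $f(k)$ on $Y_k$. Moreover,
\begin{equation}\label{split}
N\otimes K=\bigoplus_k H^0(Y_k,L),\qquad H^0(Y_k,L)=\bigotimes_j{\textstyle\bigwedge^{k_j}}K^m .
\end{equation}
We put
\[
D_k(d)=\dim H^0(Y_k,L^d)=\prod_{j=1}^r\dim H^0\bigl(\Gr(k_j,m),\co(d)\bigr).
\]

\begin{defn}
An \emph{array} is a sequence $I=(I_1,\ldots,I_m)$ of subsets of $\{1,\ldots,r\}$ with $\sum_a|I_a|=n$. Its \emph{content} $k(I)\in C_n$ is given by $k(I)_j=\#\{a\mid j\in I_a\}$.
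\end{defn}

There are $D_k(1)=\prod_j\binom{m}{k_j}$ arrays of content $k$. An array defines a map
\[
V\to R^n,\qquad \sum_ag_a(t)e_a\mapsto\bigl(g_a(z_j)\bigr)_{1\le a\le m,\ j\in I_a}.
\]
We write its top exterior power $N\to R$ as $\varphi\mapsto\varphi(I)$. As in \eqref{action},
\begin{equation}\label{value}
(f\varphi)(I)=f(k(I))\,\varphi(I).
\end{equation}
Over $K$, the arrays of content $k$ give the co-ordinate points of $Y_k$. By \eqref{split}, a linear form vanishes on $Y_k$ if and only if it vanishes at these points.

\subsection{The nilpotent fibre}

Now let $K$ be algebraically closed, and let $\cg_K$ be the fibre of $\cg$ at $z_1=\cdots=z_r=0$. Its points are the $K[[t]]$-lattices of colength $n$ in $K[[t]]^m$ which contain $t^rK[[t]]^m$. Let $k$ be bounded and $\mu=\mu(k)$. The quotients of Jordan type $\mu$ form one orbit of $\GL_m(K[t])$. Its closure $X_\mu$, with the reduced structure, is a Schubert variety in a copy of the affine Grassmannian of $\SL_m$, and $L$ is the basic line bundle. The following facts hold in every characteristic.

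\begin{thm}\label{known}
Let $k$ be bounded and $\mu=\mu(k)$.
\begin{enumerate}
\item For $d\ge0$ we have $H^i(X_\mu,L^d)=0$ for $i>0$, and $\dim H^0(X_\mu,L^d)=D_k(d)$.
\item The map $\Sym^d(N\otimes K)\to H^0(X_\mu,L^d)$ is surjective.
\item If $X_\mu\subset X_\kappa$, then $X_\mu$ is the zero scheme in $X_\kappa$ of a set of sections of $L$.
\item The subscheme $\sigma_1=\cdots=\sigma_n=0$ of $\cg_K$ is reduced. It is therefore $X_\kappa$, where $\kappa=(r,\ldots,r,f)$ with $0\le f<r$ and $|\kappa|=n$.
\end{enumerate}
\end{thm}

The vanishing in (1), and the fact that the dimension is independent of the characteristic, are in \cite{ma,li}; see also \cite{fa}. The value of the dimension comes from the tensor product decomposition of affine Demazure modules \cite{sh,fl}, recalled in \cite[\S5.1]{klmw2}. The case $d=1$ of (2) is proved in \cite{klmw1}. The rest of (2), and (3), are part of Littelmann's standard monomial theory \cite{li}. Part (4) is the main theorem of \cite{mwy2}, combined with \cite[Theorem 4.1]{pr1}.

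\begin{cor}\label{lindef}
The variety $X_\mu$ is the zero scheme in $\cg_K$ of the elements of $N\otimes K$ which vanish on it. These form a subspace of codimension $D_k(1)$.
\end{cor}

\begin{proof}
By \eqref{action} and (4), the linear forms $\sigma_i\varphi$ cut out $X_\kappa$. Now apply (2) and (3) to $X_\kappa$. The codimension is given by (1) and (2).
\end{proof}

\section{A triangular family of symmetric polynomials}\label{symm}

\subsection{The length of a composition}

For $k\in\NN^r$, put
\[
y_j(k)=k_j-j/r .
\]
No two of these $r$ numbers are congruent modulo $\ZZ$. For $i<j$, define
\[
\ell_{ij}(k)=\bigl\lfloor\,|y_i(k)-y_j(k)|\,\bigr\rfloor=
\begin{cases}k_i-k_j&\text{if }k_i\ge k_j,\\ k_j-k_i-1&\text{if }k_i<k_j,\end{cases}
\]
and set
\[
\ell(k)=\sum_{i<j}\ell_{ij}(k),\qquad \delta_k=\prod_{i<j}(z_i-z_j)^{\ell_{ij}(k)}.
\]
We call $\ell(k)$ the \emph{length} of $k$. We fix a total order on $C_n$ such that $\ell(k)<\ell(k')$ implies $k<k'$.

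The group $S_r$ acts on $R$ by $w(z_j)=z_{w(j)}$, and on $C_n$ by $(wk)_{w(j)}=k_j$. Let $s_i=(i,i+1)$, and let $c$ be the cycle $j\mapsto j-1$ modulo $r$. Define $\rho:C_{n-1}\to C_n$ by
\[
\rho(k)=(k_2,\ldots,k_r,k_1+1).
\]

\begin{lem}\label{length}
\begin{enumerate}
\item If $k_i<k_{i+1}$, then $\ell(s_ik)=\ell(k)+1$ and $\delta_{s_ik}=\pm(z_i-z_{i+1})\,s_i(\delta_k)$. In particular, $s_i$ changes any length by at most one.
\item $\ell(\rho k)=\ell(k)$ and $\delta_{\rho k}=\pm c(\delta_k)$.
\item The mean value of $\ell$ on $C_n$ is $n(r-1)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Exchanging $k_i$ and $k_{i+1}$ raises $\ell_{i,i+1}$ by one, and permutes the other $\ell_{ab}$ according to $s_i$.

(2) The sequence $y(\rho k)$ is obtained by adding $1/r$ to each term of $(y_2(k),\ldots,y_r(k),y_1(k))$.

(3) Fix $i<j$ and the entries of $k$ other than $k_i,k_j$, so that $s=k_i+k_j$ is fixed. Then $\ell_{ij}$ takes each of the values $0,1,\ldots,s$ once. Hence $\ell_{ij}$ and $(k_i+k_j)/2$ have the same mean. Now sum over $i<j$.
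\end{proof}

\subsection{Divided differences}

\begin{lem}\label{xi}
For each $k\in C_n$ there is a functional
\[
\xi_k=\pm\frac{\ev_k}{\delta_k}+\sum_{\ell(k')<\ell(k)}c_{k,k'}\ev_{k'},
\]
with $c_{k,k'}\in F$ homogeneous of degree $-\ell(k)$, such that $\xi_k(H_n)\subset R$.
\end{lem}

\begin{proof}
Let $S_r$ act on $H_n$ through the coefficients. For an $R$-linear map $\xi:H_n\to F$, put $w\xi=w\circ\xi\circ w^{-1}$. Then $w\ev_k=\ev_{wk}$. We use induction on $n$, and for fixed $n$ on $\ell(k)$. For $n=0$, take $\xi_0=\ev_0$.

Suppose first that $k_i>k_{i+1}$ for some $i$. Let $k^-=s_ik$, and put
\[
\xi_k=\frac{\xi_{k^-}-s_i\xi_{k^-}}{z_i-z_{i+1}} .
\]
This has the required shape by Lemma \ref{length}(1). If $f\in H_n$ has integer coefficients, then $\xi_k(f)$ is a divided difference of the polynomial $\xi_{k^-}(f)$, so it lies in $R$. Such $f$ span $H_n$ over $R$.

Otherwise $k$ is weakly increasing, so $k_r\ge1$ and $k=\rho(k^-)$ with $k^-\in C_{n-1}$. Define $\xi:H_n\to R$ by
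\[
\xi(f)=\xi_{k^-}\bigl(f(x_1,\ldots,x_{n-1},z_1)\bigr),
\]
and put $\xi_k=c\,\xi$. This construction replaces each $\ev_{k'}$ by $\ev_{\rho k'}$ and applies $c$ to the coefficients. So $\xi_k$ has the required shape by Lemma \ref{length}(2).
\end{proof}

\subsection{The polynomials $G_k$}

\begin{prop}\label{G}
For each $k\in C_n$ there is a homogeneous $G_k\in H_n$ of degree $\ell(k)$ such that
\[
G_k(k)=\pm\delta_k,\qquad G_k(k')=0\quad\text{for }k'<k .
\]
\end{prop}

\begin{proof}
Let $\lambda$ range over the partitions with at most $n$ parts, each less than $r$. There are $|C_n|$ of them, and by taking complements we see that their mean size is $n(r-1)/2$. Let $M_\lambda\in H_n$ be the monomial symmetric function.

The square matrix $\bigl(\xi_k(M_\lambda)\bigr)$ has entries in $R$, homogeneous of degree $|\lambda|-\ell(k)$. By Lemma \ref{length}(3) its determinant $\Delta$ has degree zero, so $\Delta\in\ZZ$. By Lemma \ref{xi},
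\[
\det\bigl(M_\lambda(k)\bigr)=\pm\Delta\prod_k\delta_k .
\]
Let $p$ be a prime, and specialize the $z_j$ to distinct elements of $\overline{\mathbb F}_p$. The monomials with all exponents less than $r$ form a basis of the functions on $\{z_1,\ldots,z_r\}^n$, and $S_n$ permutes this basis. Their orbit sums $M_\lambda$ therefore form a basis of the symmetric functions on this set. So the left side is non-zero in $\overline{\mathbb F}_p$, and $p\nmid\Delta$. We conclude that $\Delta=\pm1$.

Hence there are unique $R$-linear combinations $G_k$ of the $M_\lambda$ with $\xi_k(G_k)=1$ and $\xi_{k'}(G_k)=0$ for $k'\ne k$. They are homogeneous of degree $\ell(k)$. Finally, Lemma \ref{xi} expresses $\ev_{k'}$ as $\pm\delta_{k'}\xi_{k'}$ plus a combination of the $\xi_{k''}$ with $k''<k'$. This gives the stated values.
\end{proof}

\begin{rem}
The $G_k$ are modelled on the equivariant Schubert classes \cite{kk} of the affine Grassmannian of $\GL_r$. Note that the rank here is the size $r$ of the Jordan blocks, and not their number $m$. The recursion by $s_i$ and $\rho$ is the one used by Knop and Sahi \cite{ks} for Jack polynomials.
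\end{rem}

\section{A basis of linear forms}\label{linear}

\subsection{Definition of the basis}

For $k\in\NN^r$ and $1\le i\le r$, put
\[
\nu_i^k(t)=\prod_{j\,:\,y_j(k)>y_i(k)}(t-z_j).
\]
For an array $I$, let $k^a=k^a(I)\in\NN^r$ be the sum of the indicator vectors of $I_1,\ldots,I_a$. Thus $k^0=0$ and $k^m=k(I)$.

\begin{defn}
Taking the factors in increasing order of $a$ and then of $i$, we set
\[
h_I=\bigwedge_{a=1}^m\ \bigwedge_{i\in I_a}\nu_i^{k^a}(t)\,e_a,\qquad b_I=G_{k(I)}\,h_I .
\]
These are homogeneous elements of $N$.
\end{defn}

At $z=0$, each $h_I$ is a Pl\"ucker co-ordinate up to sign. When every $I_a$ has one element, these correspond to the monomials of Garsia and Procesi \cite{gp} for the rings of De Concini and Procesi \cite{dp}.

\subsection{Degrees}

\begin{lem}\label{degree}
There is a bijection from the arrays to the standard basis of $N$ which takes $I$ to an element of degree $\deg b_I$.
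\end{lem}

\begin{proof}
Fix $a$, and write $J=I_a$ and $y=y(k^{a-1})$. In passing from $k^{a-1}$ to $k^a$ we add $1$ to $y_i$ for each $i\in J$. Among the pairs $(i,j)$ with $i\in J$ and $j\notin J$, let $\alpha$ be the number with $y_j<y_i$, and $\beta$ the number with $y_j>y_i+1$.

The integer $\lfloor|y_i-y_j|\rfloor$ rises by one for the first kind of pair and falls by one for the second. If $y_i<y_j<y_i+1$, it remains zero. It is also unchanged when both or neither of $i,j$ lie in $J$. Therefore
\[
\ell(k^a)-\ell(k^{a-1})=\alpha-\beta,\qquad
\sum_{i\in J}\deg\nu_i^{k^a}=\binom{|J|}{2}+\beta .
\]
The sum of these two numbers is
\[
\binom{|J|}{2}+\alpha=\sum_{i\in J}\pi_a(i),\qquad\text{where }\pi_a(i)=\#\{j\mid y_j<y_i\}.
\]
Adding over $a$, we find that $b_I$ has the same degree as the standard basis element
\[
\pm\bigwedge_a\bigwedge_{i\in I_a}t^{\pi_a(i)}e_a .
\]
Now $\pi_a$ is a bijection $\{1,\ldots,r\}\to\{0,\ldots,r-1\}$ which depends only on $I_1,\ldots,I_{a-1}$. So $I_1,I_2,\ldots$ can be recovered in turn from this element, and every standard basis element occurs.
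\end{proof}

\subsection{Triangularity}

\begin{lem}\label{triang}
The arrays can be totally ordered, compatibly with the order on their contents, so that $b_I(I')=0$ for $I'<I$. Each $b_I(I)$ is, up to sign, a product of differences $z_i-z_j$ with $i\neq j$.
\end{lem}

\begin{proof}
By \eqref{value} and Proposition \ref{G}, it suffices to prove the same statements for the values $h_I(I')$, with $I$ and $I'$ of a fixed content. Such a value is zero unless $|I_a|=|I'_a|$ for all $a$, and in that case
\[
h_I(I')=\prod_{a=1}^m\det\bigl(\nu_i^{k^a(I)}(z_j)\bigr)_{i\in I_a,\ j\in I'_a}.
\]
We have $\nu_i^k(z_j)=0$ whenever $y_j(k)>y_i(k)$. So for $I'=I$ each matrix is triangular when its indices are ordered by $y$, and its diagonal entries are products of differences.

Put $w_a(I)=\sum_{i\in I_a}y_i(k^a(I))$ and $w(I)=(w_m(I),\ldots,w_1(I))$. Suppose that $I'\ne I$ and $h_I(I')\ne0$, and let $a$ be the largest index with $I_a\ne I'_a$. Since the contents agree, $k^b(I)=k^b(I')$ for all $b\ge a$. Hence $w_b(I)=w_b(I')$ for $b>a$. The $a$-th determinant is non-zero, so there is a bijection $\tau:I_a\to I'_a$ with $y_{\tau(i)}(k^a)\le y_i(k^a)$ for all $i$. At least one of these inequalities is strict, so $w_a(I')<w_a(I)$. Thus $w(I')$ is lexicographically smaller than $w(I)$. We may therefore order the arrays of a given content by decreasing $w$, breaking ties arbitrarily.
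\end{proof}

\begin{prop}\label{basis}
The $b_I$ form an $R$-basis of $N$.
\end{prop}

\begin{proof}
Express the $b_I$ in the standard basis. By Lemma \ref{degree} the resulting matrix is square, and its determinant is homogeneous of degree zero, hence an integer. For any prime $p$, specialize the $z_j$ to distinct elements of $\overline{\mathbb F}_p$. The $b_I$ are then linearly independent by Lemma \ref{triang}, so $p$ does not divide the determinant. Hence it is $\pm1$.
\end{proof}

For $k\in C_n$, define the graded submodule
\[
\fa_k=\{\varphi\in N\mid\varphi(I)=0\text{ for all arrays $I$ of content }k\}.
\]
It consists of the linear forms which vanish on the component $Y_k$ of $\cg\otimes F$. If $k$ is not bounded, then $\fa_k=N$.

\begin{cor}\label{key}
\begin{enumerate}
\item $G_k\,\fa_k\subset\sum_{k'>k}G_{k'}N$.
\item $N=\fa_k\oplus\bigoplus_{k(I)=k}R\,h_I$.
\end{enumerate}
\end{cor}

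\begin{proof}
Let $\varphi\in N$. Then $G_k\varphi$ vanishes at all arrays of content less than $k$. By Proposition \ref{basis} and Lemma \ref{triang},
\[
G_k\varphi=\sum_{k(I)=k}c_I\,G_kh_I+\psi,\qquad c_I\in R,\quad\psi\in\sum_{k'>k}G_{k'}N .
\]
The form $\psi$ vanishes at all arrays of content $k$. Evaluating there and cancelling $G_k(k)\neq0$, we get $\varphi-\sum c_Ih_I\in\fa_k$. On the other hand, Lemma \ref{triang} shows that $\sum c_Ih_I$ lies in $\fa_k$ only if all $c_I$ are zero. This proves (2). If $\varphi\in\fa_k$, it follows that all $c_I$ vanish and $G_k\varphi=\psi$, which proves (1).
\end{proof}

\section{The filtration by Schubert varieties}\label{filt}

\subsection{The main theorem}

Let $\cx_k\subset\cg$ be the zero scheme of the linear forms in $\fa_k$. Define ideals of $\co_\cg$ by
\[
\cj_k=(G_{k'}\mid k'\ge k),\qquad \cj_k^+=(G_{k'}\mid k'>k).
\]
The weakly increasing composition whose entries differ by at most one has length zero. So the least $k$ has $G_k=\pm1$, and the $\cj_k$ form a decreasing filtration from $\co_\cg$ to $0$, with factors $\cj_k/\cj_k^+$.

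\begin{thm}\label{main}
Let $k\in C_n$.
\begin{enumerate}
\item Multiplication by $G_k$ induces an isomorphism $\co_{\cx_k}\to\cj_k/\cj_k^+$.
\item The scheme $\cx_k$ is flat over $R$. It is empty unless $k$ is bounded.
\item For bounded $k$, a geometric fibre of $\cx_k$ is $Y_k$ if the $z_j$ are distinct, and is $X_{\mu(k)}$ if they are all zero.
\end{enumerate}
Consequently $\cg$ is flat over $R$, and the filtration commutes with every base change.
\end{thm}

\begin{proof}
By \eqref{action} and Corollary \ref{key}(1), the function $G_k$ multiplies the ideal of $\cx_k$ into $\cj_k^+$. So it induces a surjection
\[
\theta_k:\co_{\cx_k}\to\cj_k/\cj_k^+ .
\]
If $k$ is not bounded, then $\cx_k$ is empty and both sides are zero. Assume from now on that $k$ is bounded, and put $\mu=\mu(k)$.

\smallskip\noindent
\emph{The generic fibre.} By \eqref{split} we have $\fa_k\otimes F=\bigoplus_{k'\ne k}H^0(Y_{k'},L)$, so $\cx_k\otimes F=Y_k$. Over any field in which the $z_j$ are distinct, Proposition \ref{G} shows that
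\begin{equation}\label{genfilt}
(G_{k'}\mid k'\ge k)=\bigoplus_{k'\ge k}\co_{Y_{k'}} .
\end{equation}
Hence $\theta_k\otimes F$ is an isomorphism.

\smallskip\noindent
\emph{The nilpotent fibres.} We use the splitting model of \cite{pr2}. Let $Z_k$ be the $R$-scheme whose $S$-points are the chains of $\co_S[t]$-modules
\[
\co_S[t]^m=U_0\supset U_1\supset\cdots\supset U_r
\]
such that $(t-z_j)U_{j-1}\subset U_j$ and $U_{j-1}/U_j$ is locally free of rank $k_j$ over $\co_S$. Locally on $S$, we obtain $U_j$ by multiplying $k_j$ vectors of a suitable basis of $U_{j-1}$ by $t-z_j$. So each $U_j$ is locally free of rank $m$ over $\co_S[t]$, and $Z_k$ is an iterated Grassmann bundle over $\Spec R$.

The quotient $U_0/U_r$ is killed by $P$, and so defines a morphism $Z_k\to\cg$. Over $F$ its image lies in $Y_k$. Since $Z_k$ is flat over $R$, the forms in $\fa_k$ vanish on all of $Z_k$.

Now let $K$ be algebraically closed, and put $z=0$. Multiplying $e_1,\ldots,e_{k_j}$ by a further factor $t$ at the $j$-th step gives a point of $Z_k$ whose quotient has Jordan type $\mu$. Since $\GL_m(K[t])$ acts on $Z_k\otimes K$, the image contains the dense orbit of $X_\mu$. So $\fa_k\otimes K$ vanishes on $X_\mu$. By Corollary \ref{key}(2), it is a subspace of $N\otimes K$ of codimension $D_k(1)$. Corollary \ref{lindef} now shows that it is the space of all linear forms vanishing on $X_\mu$, and that
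\[
\cx_k\otimes K=X_\mu\quad\text{as schemes.}
\]

\smallskip\noindent
\emph{Flatness.} Let $A_d$ be the degree $d$ part of the homogeneous co-ordinate ring of $\cx_k$. It is a finitely generated graded $R$-module. Fix a prime $p$. By the two previous steps and Theorem \ref{known}(1), for all large $d$ we have
\[
\dim_{\mathbb F_p}A_d/(p,z_1,\ldots,z_r)A_d=D_k(d)=\dim_FA_d\otimes F .
\]
By the graded Nakayama lemma, $A_d\otimes\ZZ_{(p)}$ is generated by $D_k(d)$ elements over the domain $R\otimes\ZZ_{(p)}$. It has rank $D_k(d)$, so it is free. Thus $\cx_k\otimes\ZZ_{(p)}$ is flat over $R$ for every $p$, which proves (2).

The kernel of $\theta_k$ is $R$-torsion by the first step, and so it is zero by (2). This proves (1). Thus $\co_\cg$ is a successive extension of $R$-flat sheaves, which gives the last assertion. Finally, base change and \eqref{genfilt} give the remaining part of (3).
\end{proof}

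Theorem \ref{A} follows by tensoring with $K$.

\subsection{Consequences}

\begin{cor}\label{quot}
Let $B$ be a commutative ring and $P\in B[t]$ a monic polynomial of degree $r$. The scheme of rank $n$ quotients of the $B[t]$-module $(B[t]/(P))^m$ is flat over $B$.
\end{cor}

\begin{proof}
It suffices to treat $P=t^r+a_1t^{r-1}+\cdots+a_r$ over $\ZZ[a_1,\ldots,a_r]=R^{S_r}$. The ring $R$ is faithfully flat over this ring, so Theorem \ref{main} applies.
\end{proof}

\begin{cor}\label{hilbert}
For $d\ge0$, we have $H^i(\cg_K,L^d)=0$ for $i>0$, and
\[
\dim H^0(\cg_K,L^d)=\sum_{k\ \mathrm{bounded}}\ \prod_{j=1}^r\dim H^0\bigl(\Gr(k_j,m),\co(d)\bigr).
\]
For $d\ge1$ this space is spanned by monomials in the Pl\"ucker co-ordinates. For $d=0$ it has the basis $\{G_k\mid k\text{ bounded}\}$.
\end{cor}

\begin{proof}
Apply Theorem \ref{known}(1) and (2) to the factors of the filtration. We find that the sections are spanned by the products of the $G_k$ with monomials of degree $d$. For $d\ge1$, we can absorb $G_k$ into one factor of the monomial by \eqref{action}.
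\end{proof}

\begin{rem}
Let $t$ have an arbitrary Jordan type, with columns of lengths $m_1,\ldots,m_r$. One may ask whether the formula of Corollary \ref{hilbert}, with $\Gr(k_j,m_j)$ in place of $\Gr(k_j,m)$, still gives the Hilbert polynomial of the scheme of invariant subspaces. We do not know. The proof above does not extend, because the subscheme defined by the shuffles can then be reducible and non-reduced \cite{hnss}.
\end{rem}

\section{Application to matrix equations}\label{matrix}

Take $m=n$, so that every $k\in C_n$ is bounded. Consider the open subscheme of $\cg$ on which $e_1,\ldots,e_n$ form a basis of $\cq$. A point of it is determined by the matrix $X$ of $t$ in this basis, and the only condition on $X$ is $P(X)=0$. So this subscheme is $\Spec R[X]/(P(X))$. At $z=0$ it meets $X_\mu$ in the closure $\NNN_\mu$ of the nilpotent orbit of Jordan type $\mu$. This is Lusztig's embedding \cite{lu}.

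\subsection{Freeness}

The next statement contains Theorem \ref{B}.

\begin{thm}\label{free}
For each $n$ and $r$, there is a set of homogeneous elements of $\ZZ[X]$ which is a $B$-basis of $B[X]/(P(X))$ for every commutative ring $B$ and every monic $P\in B[t]$ of degree $r$.
\end{thm}

\begin{proof}
Let $P=t^r+a_1t^{r-1}+\cdots+a_r$ over $B=\ZZ[a_1,\ldots,a_r]$, with $\deg a_i=i$. The graded $B$-module $M=B[X]/(P(X))$ is flat by Corollary \ref{quot}. Hence $M/(a)M=\ZZ[X]/(X^r)$ is flat over $\ZZ$. Its graded pieces are finitely generated, so it has a homogeneous basis, which we lift to $\ZZ[X]$.

By the graded Nakayama lemma, these lifts define a surjection from a graded free $B$-module onto $M$. Since $M$ is flat, the kernel $M'$ satisfies $M'/(a)M'=0$, and so $M'=0$. The general case follows by base change.
\end{proof}

\begin{cor}\label{radical}
If $B$ is a domain and $P$ is monic with non-zero discriminant, then $(P(X))$ is a radical ideal of $B[X]$.
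\end{cor}

\begin{proof}
Let $K$ be an algebraic closure of the fraction field of $B$. By freeness, $B[X]/(P(X))$ embeds in $K[X]/(P(X))$, which is smooth over $K$ by \S\ref{distinct}.
\end{proof}

\subsection{The ideal of entries of $X^r$}

Let $K$ be algebraically closed. For a graded $K$-algebra $A$, write $H(A;q)$ for its Hilbert series.

\begin{thm}\label{power}
\begin{enumerate}
\item The ring $K[X]/(X^r)$ has a filtration by homogeneous $\GL_n$-stable ideals, with factors $K[\NNN_{\mu(k)}](-\ell(k))$ for $k\in C_n$. In particular,
\[
H\bigl(K[X]/(X^r);q\bigr)=\sum_{k\in C_n}q^{\ell(k)}\,H\bigl(K[\NNN_{\mu(k)}];q\bigr).
\]
\item The associated primes of $(X^r)$ are exactly the ideals of the orbit closures $\NNN_\mu$ with $\mu_1\le r$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Restrict Theorem \ref{main} to the open subset above. At $z=0$, the function $G_k$ is a conjugation invariant of degree $\ell(k)$.

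(2) The partitions $\mu(k)$ are exactly those with $\mu_1\le r$. By (1), no other primes can be associated. Conversely, choose distinct $c_j\in K$, and map $R\to K[s]$ by $z_j\mapsto c_js$. The ring $M=K[s][X]/(P(X))$ is flat over $K[s]$. Let $\mathfrak p\subset M$ be the ideal of $\cx_k$. By Theorem \ref{main}, $M/\mathfrak p$ is flat over $K[s]$, and its generic fibre is an integral connected component of the generic fibre of $M$. So $\mathfrak p$ is a minimal prime of $M$. Also, $\mathfrak q=\mathfrak p+(s)$ is the prime ideal of $\NNN_{\mu(k)}$. Hence
\[
\operatorname{depth}M_{\mathfrak q}\le\dim(M/\mathfrak p)_{\mathfrak q}=1 .
\]
Since $s$ is not a zero-divisor on $M$, the local ring $(M/sM)_{\mathfrak q}$ has depth zero. So $\mathfrak q$ is associated to $M/sM=K[X]/(X^r)$.
\end{proof}

In characteristic zero, (1) also determines the graded character. The graded multiplicity of the irreducible module of highest weight $\alpha$ is $\sum_kq^{\ell(k)}P_{\alpha,\mu(k)}(q)$, where $P_{\alpha,\mu}$ is the Poincar\'e polynomial of \cite[\S5.3]{klmw2}.

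\begin{exa}
Let $n=r=2$. The compositions $(1,1)$, $(0,2)$, $(2,0)$ have lengths $0,1,2$. For the corresponding $G_k$ we may take
\[
1,\qquad \tr X-z_1-z_2,\qquad \det(X-z_2).
\]
The general fibre is an affine quadric surface together with two scalar matrices. At $z=0$ the surface becomes the nilpotent cone. The two points become the nilradical of $K[X]/(X^2)$, which has the basis $\tr X,\ \det X$.
\end{exa}

\subsection{Representations of cyclic groups}

\begin{cor}\label{cyclic}
The scheme $\Hom(\ZZ/r,\GL_n)$ is flat over $\ZZ$ and reduced. If $K$ is a perfect field of characteristic $p$, the universal framed deformation ring of any representation $\ZZ/r\to\GL_n(K)$ is flat over the Witt ring $W(K)$ and reduced.
\end{cor}

\begin{proof}
Apply Theorem \ref{free} and Corollary \ref{radical} to $P=t^r-1$, over $\ZZ$ and over $W(K)$. The deformation ring is a completed local ring of $W(K)[X]/(X^r-1)$. Completion preserves flatness, and it preserves reducedness because this ring is excellent.
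\end{proof}

For an algebra $C$, let $\Rep_n(C)$ be the scheme of algebra homomorphisms from $C$ to the $n\times n$ matrices. Theorem \ref{B} has the following converse.

\begin{prop}\label{sharp}
Let $\co$ be a discrete valuation ring with algebraically closed residue field $K$. Let $C$ be a commutative $\co$-algebra which is finite and free, with \'etale generic fibre. The following are equivalent:
\begin{enumerate}
\item $\Rep_n(C)$ is flat over $\co$ for all $n$;
\item $\Rep_2(C)$ is flat over $\co$;
\item $C\cong\co[t]/(P)$ for a monic polynomial $P$.
\end{enumerate}
In particular, for a finite abelian group $\Gamma$, the schemes $\Hom(\Gamma,\GL_n)$ are all flat over $\ZZ$ if and only if $\Gamma$ is cyclic.
\end{prop}

\begin{proof}
Theorem \ref{B} gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is trivial. Suppose that (3) fails. By Nakayama's lemma, $C\otimes K$ is not generated by one element. Since $K$ is algebraically closed, some local factor then has embedding dimension at least two, and $C\otimes K$ maps onto $K[u,v]/(u,v)^2$. So the special fibre of $\Rep_2(C)$ contains all pairs of proportional nilpotent matrices, and has dimension at least $3$. The geometric generic fibre is a finite union of orbits of diagonal representations, and has dimension at most $2$. Hence (2) fails.

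If $\Gamma$ is not cyclic, it maps onto $(\ZZ/p)^2$ for some $p$. Then (3) fails for its group ring over $W(\overline{\mathbb F}_p)$.
\end{proof}

\section{Application to local models}\label{local}

\subsection{The moduli problem}

Let $E/E_0$ be a totally ramified extension of $p$-adic fields of degree $r$. Let $\varpi$ be a uniformizer of $E$, with minimal polynomial $P$, so that $\co_E=\co_{E_0}[t]/(P)$. Let $\co$ be the ring of integers of a Galois closure. We make $\co$ an $R$-algebra by sending $z_1,\ldots,z_r$ to the roots of $P$.

Fix a periodic chain of $\co_E$-lattices in $E^m$. Let $\cm$ be the projective $\co$-scheme defined as follows. An $S$-point assigns to each lattice $\Lambda$ of the chain a quotient $\co_E\otimes\co_S$-module $\cq_\Lambda$ of $\Lambda\otimes_{\co_{E_0}}\co_S$, locally free of rank $n$ over $\co_S$. These quotients must be compatible with the inclusions $\Lambda\subset\Lambda'$ and the isomorphisms $\varpi:\Lambda\to\varpi\Lambda$.

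For bounded $k\in C_n$, the naive local model of type $k$ (over $\co$) is the closed subscheme of $\cm$ given by the determinant condition
\[
\det(u-\varpi\,|\,\cq_\Lambda)=\prod_j(u-z_j)^{k_j}\quad\text{for all }\Lambda .
\]
Even for the chain generated by a single lattice, it is not flat if two of the $k_j$ differ by more than one \cite{pr1}.

A basis of $\Lambda$ gives a projection $p_\Lambda:\cm\to\cg\otimes\co$, which is an isomorphism on generic fibres. Let $\overline{Y}_k$ be the scheme-theoretic closure of $Y_k$ in $\cg\otimes\co$, and put
\[
\cm_k=\bigcap_\Lambda p_\Lambda^{-1}(\overline{Y}_k).
\]
The determinant condition holds on $\cm_k$. This scheme is the base change to $\co$ of the local model proposed by Pappas and Rapoport \cite{pr1}.

\begin{thm}[G\"ortz \cite{go}]\label{goertz}
The scheme $\cm_k$ is flat over $\co$.
\end{thm}

\subsection{Flatness}

We can now prove Theorem \ref{C}.

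\begin{thm}
The sheaf $\co_\cm$ has a filtration by ideals with one factor $\co_{\cm_k}$ for each bounded $k\in C_n$. In particular, $\cm$ is flat over $\co$.
\end{thm}

\begin{proof}
Let $\Lambda\subset\Lambda'\subset\varpi^{-1}\Lambda$ be members of the chain. The inclusion and multiplication by $\varpi$ induce maps $\alpha:\cq_\Lambda\to\cq_{\Lambda'}$ and $\beta:\cq_{\Lambda'}\to\cq_\Lambda$. Both $\beta\alpha$ and $\alpha\beta$ are multiplication by $\varpi$. Since the two bundles have the same rank, these operators have the same characteristic polynomial. So the function $p_\Lambda^*G_k$ on $\cm$ does not depend on $\Lambda$. Neither do the ideals $\cj_k\co_\cm$ and $\cj_k^+\co_\cm$.

By Theorem \ref{main}, $\cx_k\otimes\co$ is flat with generic fibre $Y_k$, so it equals $\overline{Y}_k$. For every $\Lambda$, therefore, $G_k$ multiplies the ideal of $p_\Lambda^{-1}(\overline{Y}_k)$ into $\cj_k^+\co_\cm$. The factor $\cj_k\co_\cm/\cj_k^+\co_\cm$ is thus zero if $k$ is not bounded, and for bounded $k$ we obtain a surjection
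\[
\co_{\cm_k}\to\cj_k\co_\cm/\cj_k^+\co_\cm .
\]
It is an isomorphism on the generic fibre by \eqref{genfilt}. Its kernel is therefore torsion, and vanishes by Theorem \ref{goertz}.
\end{proof}

\begin{rem}
Corollary \ref{quot} also applies to a power $P^h$ of an Eisenstein polynomial. The resulting schemes are the local models used in \cite{pr3} for Breuil--Kisin modules of height at most $h$. They too are flat over $\ZZ_p$.
\end{rem}

\end{document}
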